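\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Large gap asymptotics of non-intersecting paths\\ with general boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large gap behavior of the Pearcey process, the tacnode process and their hard edge versions has been computed one kernel at a time. Each computation agrees with a prediction of Forrester and of Chen, Eriksen and Tracy: if the density grows like $|x|^\kappa$, the logarithm of the probability of a gap of size $s$ is of order $-s^{2\kappa+2}$. We prove this law without using a correlation kernel. The upper bound holds for every scaling limit of non-intersecting Brownian bridges with arbitrary endpoints, of non-intersecting squared Bessel paths with boundedly many distinct starting points, and of totally positive multiple orthogonal polynomial ensembles with boundedly many weights. For the path models, the matching lower bound holds under a tightness condition which cannot be dropped, and which we verify at the hard edge tacnode. At a square root edge of Brownian bridges we also obtain the sharp constant. Global rigidity of logarithmic order follows as an application.
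\end{abstract}

\tableofcontents

\section{Introduction}

Systems of diffusions conditioned not to collide go back to Dyson \cite{Dyson}. When the number of paths is large they occupy a deterministic region, and each type of boundary point of this region has its own local statistics. A regular point gives the Airy process, a cusp gives the Pearcey process, and two touching groups of paths give the tacnode process. For squared Bessel paths the region may also meet the hard edge at the origin. A tangency there produces the hard edge tacnode process, whose kernel was built by Delvaux \cite{Del13} from a $4\times4$ Riemann-Hilbert (RH) problem. Additional starting and ending points deform all these processes, and for general boundary data no usable formula for the kernel is known.

A basic question about any such process is how unlikely a large empty interval is. Using the Coulomb fluid heuristic for log-gases, Forrester \cite{For93} and Chen, Eriksen and Tracy \cite{CET95} predicted that a density of order $|x|^\kappa$ forces
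\begin{equation}\label{eq:FCET}
-\ln \PP(\text{no particles in } [-s,s])\asymp s^{2\kappa+2},\qquad s\to+\infty .
\end{equation}
In other words, the cost of a gap is the square of the number of particles it displaces. Liu, Yao and Zhang \cite{LYZ} confirmed this for the hard edge tacnode process, where $\kappa=-1/4$ and the leading term is $s^{3/2}/12$. It has also been confirmed for the Pearcey \cite{DXZ}, hard edge Pearcey \cite{YZa} and tacnode \cite{YZb} processes, and for products of random matrices \cite{CGS}; see \cite{TW} for the Airy process and \cite{Xu} for recent work on the thinned tacnode process. These works give much more than \eqref{eq:FCET}, but each relies on the integrable structure of one kernel. For general boundary data, gaps of macroscopic size fall under the large deviation theory of Guionnet and Zeitouni \cite{GZ}, and local laws such as \cite{HL} show that mesoscopic gaps are unlikely. Neither gives \eqref{eq:FCET}.

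The heuristic itself does not apply to these models, because they are not log-gases: their joint densities are products of two determinants with a genuine many-body interaction. Indeed, it predicts the wrong constant for the hard edge tacnode process, as we point out after Theorem \ref{th:sharp}.

Our aim is to show that \eqref{eq:FCET} nevertheless holds for structural reasons. The upper bound on the gap probability comes from total positivity, and the lower bound comes from convexity. We do not obtain subleading terms.

\paragraph{Notations}
\begin{itemize}
\item An $n$-point set $S\subset\R$ is identified with its increasing enumeration $x=(x_1,\dots,x_n)$. We put $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $h_S(t)=|S\cap(-\infty,t]|$.
\item For a point process, $N(I)$ is the number of particles in $I$, and $N(s)=N([-s,s])$. Limits of point processes are taken in distribution, for the vague topology on $\R$.
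\item We write $f\asymp g$ if $f/g$ is eventually bounded above and below by positive constants. The positive constants $c$ and $C$ may change from line to line.
\end{itemize}

\section{Statement of results}

\subsection{The ensembles}

Let $J\subset\R$ be an interval and let $v_1,\dots,v_n$ be linearly independent continuous functions on $J$, with span $V$. We call $A(x)=\det(v_i(x_j))$ a \emph{Chebyshev determinant} if $A(x)\ge0$ whenever $x_1<\dots<x_n$. We consider probability measures
\begin{equation}\label{eq:ens}
\frac1Z\,A(x)B(x)\prod_{i=1}^n\mu(\mathrm{d}x_i),\qquad x_1<\dots<x_n,
\end{equation}
where $A$ and $B$ are Chebyshev determinants and $\mu$ is any $\sigma$-finite Borel measure on $J$.

We say that $A$ has \emph{order $p$} if $\dim(V+xV)\le n+p$. This holds when $V$ is spanned by the functions $x^kw_l(x)$, $0\le k<n_l$, $1\le l\le p$, as in multiple orthogonal polynomial ensembles of mixed type. Polynomial ensembles have $p=1$. We say that $A$ is \emph{exponential} if $J=\R$ and, for some $a\in\R^n$, it is a positive multiple of
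\begin{equation}\label{eq:HCIZ}
\Delta(x)F_a(x),\qquad F_a(x)=\int_{U(n)}e^{\tr(\diag(a)U\diag(x)U^*)}\ud U .
\end{equation}
By the Harish-Chandra--Itzykson--Zuber formula, this means that $A=\det(e^{a_ix_j})$ up to a constant, or that $A$ is a confluent form of this determinant.

A point process is \emph{$p$-admissible} if it is a limit of ensembles \eqref{eq:ens} in which $A$ is exponential or has order $p$. Nothing more is assumed about $B$ and $\mu$, and all the data may vary along the sequence. Constant sequences are allowed, so finite ensembles are included.

The Karlin--McGregor formula gives our two main examples.
\begin{itemize}
\item \emph{Brownian ensembles.} Non-intersecting Brownian bridges with arbitrary starting and ending points, observed at a fixed time and in any affine coordinate, have the law \eqref{eq:ens} with $A,B$ exponential and $\mu=e^{-\omega x^2}\ud x$, $\omega>0$.
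\item \emph{Squared Bessel ensembles.} Non-intersecting squared Bessel bridges with parameter $\alpha>-1$, in any linear coordinate, have the law \eqref{eq:ens} with $J=[0,\infty)$ and $\mu=x^\alpha e^{-\omega x}\ud x$. Here $A$ and $B$ are, possibly confluent, determinants $\det(f_\alpha(a_ix_j))$ with $a_i\ge0$ and
\[
f_\alpha(y)=\sum_{k\ge0}\frac{y^k}{k!\,\Gamma(k+\alpha+1)} .
\]
The space $V$ is spanned by the functions $x^kf_{\alpha+k}(ax)$, with $k$ less than the multiplicity of $a$. Since $f_\alpha(y)=(\alpha+1)f_{\alpha+1}(y)+yf_{\alpha+2}(y)$, the determinant $A$ has order $2q$ if there are at most $q$ distinct starting points. The ending points are arbitrary.
\end{itemize}

\subsection{Main results}

Our first result is an inequality which holds at every location and on every scale.

\begin{theorem}\label{th:ineq}
For each $p$ there is a constant $C=C(p)$ with the following property. Let $I$ be a compact interval, let $E\subset I$ be an open interval at distance $\delta>0$ from $\R\setminus I$, and put $\Lambda=1+\ln(|I|/\delta)$. Then every $p$-admissible process satisfies
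\begin{equation}\label{eq:ineq}
\PP\big(N(I)\le j\big)\,\PP\big(N(E)\ge j+k\big)\le\exp\Big(-\frac{k^2}{C\Lambda}\Big),\qquad j\ge0,\quad k\ge C\Lambda .
\end{equation}
\end{theorem}

It leads to the upper bound in our main theorem, the Forrester--Chen--Eriksen--Tracy law.

\begin{theorem}\label{th:main}
Consider a $p$-admissible process with $\EE N(s)\asymp s^{\kappa+1}$ as $s\to+\infty$, where $\kappa>-1$.
\begin{itemize}
\item[\rm(a)] There is $c>0$ such that $\ln\PP(N(s)=0)\le-c\,s^{2\kappa+2}$ for large $s$.
\item[\rm(b)] Suppose that almost surely there is no particle at $0$. Suppose also that the process is a limit of Brownian ensembles and $-\frac12<\kappa<1$, or that it is a limit of squared Bessel ensembles and $-1<\kappa<0$. Put $d=2$ in the first case and $d=1$ in the second. If the approximating ensembles satisfy
\begin{equation}\label{eq:T}
\limsup_{n\to\infty}\Big(\omega_n+\EE_n\sum_{|x_i|>s}|x_i|^{-d}\Big)=\Boh(s^{\kappa+1-d}),\qquad s\to+\infty,
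\end{equation}
then
\[
-\ln\PP(N(s)=0)\asymp s^{2\kappa+2},\qquad s\to+\infty .
\]
\end{itemize}
\end{theorem}

For the limit process, the sum in \eqref{eq:T} automatically has the stated order. The condition thus says that neither the confining potential nor the particles escaping to infinity leave a residual force. It cannot be dropped. Brownian bridges of vanishing variance, each starting and ending at its own point of $\Z+\frac12$, converge to that lattice, whose gap probability is zero.

In Appendix \ref{app} we verify \eqref{eq:T} in the hard edge tacnode scaling, for every $\alpha>-1$. The limit process \cite{Del13} has $\EE N(s)\sim\frac{2}{3\pi}s^{3/4}$ by \cite{LYZ}, so the order $s^{3/2}$ found there is a special case of Theorem \ref{th:main}.

We turn to the constant. For the density $\rho(x)=c_0x^\kappa$ on $(0,\infty)$ and the gap $(-\infty,1)$, the Coulomb fluid prediction is
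\begin{equation}\label{eq:G}
G=\int_0^1\Big(\int_0^t\frac{\rho(y)\ud y}{\sqrt{t-y}}\Big)^2\ud t=\frac{\pi c_0^2}{2\kappa+2}\,\frac{\Gamma(\kappa+1)^2}{\Gamma(\kappa+\frac32)^2}.
\end{equation}
At the outer edge of Brownian bridges this value is always a bound, and at a square root edge it is attained.

\begin{theorem}\label{th:sharp}
Consider a sequence of ensembles \eqref{eq:ens} with both $A$ and $B$ exponential, and numbers $L\to\infty$. Assume that $N((-\infty,x])/L\to c_0\max(x,0)^{\kappa+1}/(\kappa+1)$ in probability for every $x\in\R$, where $c_0>0$ and $\kappa>-1$.
\begin{itemize}
\item[\rm(a)] For arbitrary measures $\mu$ we have $\limsup L^{-2}\ln\PP(x_1\ge1)\le-G$.
\item[\rm(b)] Suppose that the ensembles are Brownian, that $\kappa=\frac12$, that $\PP(x_1>-1)\to1$, and that
\begin{equation}\label{eq:T2}
\lim_{R\to\infty}\limsup\frac1L\Big(\omega+\EE\sum_{x_i>R}x_i^{-2}\Big)=0 .
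\end{equation}
Then $L^{-2}\ln\PP(x_1\ge1)\to-G=-\pi^2c_0^2/12$.
\end{itemize}
\end{theorem}

If the unit of length is $s$ times the Airy scale, then $L=s^{3/2}$ and $c_0=1/\pi$. Part (b) is therefore the Tracy--Widom tail $e^{-(1+o(1))s^3/12}$ for moderate deviations, with general boundary data and with no appeal to edge universality. For the classical $\beta$-ensembles such estimates are in \cite{BBBK}. After a reflection, part (a) also applies to the largest particle of Schur measures $s_\lambda(a)s_\lambda(b)$ with arbitrary $a,b\in(0,\infty)^n$.

The constant \eqref{eq:G} is not valid for all admissible processes. For the hard edge tacnode process, $c_0=1/(2\pi)$ and $\kappa=-1/4$ give $G\approx0.097$, while the true constant is $1/12$.

Finally, Theorem \ref{th:ineq} controls the counting function.

\begin{corollary}\label{cor}
Consider a $p$-admissible process with finite $m(s)=\EE N(s)$. Suppose that $m(s+s^{-K})-m(s)\le1$ for some $K>0$ and all large $s$. Then there is a constant $C$ such that, almost surely,
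\[
\limsup_{s\to+\infty}\frac{|N(s)-m(s)|}{\ln s}\le C .
\]
\end{corollary}

Bounds of this kind were derived by Charlier and Claeys \cite{CC} from asymptotics of thinned determinants, and this route is followed in \cite{LYZ,YZb}. It gives an explicit $C$. Corollary \ref{cor} does not, but it needs no such asymptotics.

\paragraph{Organization of the rest of the paper}
Section \ref{sec:sort} reduces the upper bounds to deterministic inequalities, and interprets these through a random non-crossing matching. In Section \ref{sec:minors} we estimate the minors which give the probabilities of that matching. In Section \ref{sec:arcs} we deduce that it rarely has many long arcs. Section \ref{sec:transport} contains the changes of variables used for the lower bounds. The main results are proved in Section \ref{sec:proofs}.

\section{A formulation in terms of non-crossing matchings}\label{sec:sort}

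\subsection{Sorting two configurations}

Given $n$-point sets $S,T\subset J$, list their points with multiplicity as $z_1\le\dots\le z_{2n}$, and put
\[
S'=\{z_1,z_3,\dots,z_{2n-1}\},\qquad T'=\{z_2,z_4,\dots,z_{2n}\}.
\]
These are again $n$-point sets, they depend continuously on $(S,T)$, and
\begin{equation}\label{eq:mid}
h_{S'}=\Big\lceil\frac{h_S+h_T}2\Big\rceil,\qquad h_{T'}=\Big\lfloor\frac{h_S+h_T}2\Big\rfloor .
\end{equation}

We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}, in the multidimensional form of \cite{HKS}. If $f_1,\dots,f_4:\Z^M\to[0,\infty)$ satisfy
\[
f_1(u)f_2(v)\le f_3\big(\lceil\tfrac{u+v}2\rceil\big)f_4\big(\lfloor\tfrac{u+v}2\rfloor\big),\qquad u,v\in\Z^M,
\]
with coordinatewise rounding, then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

\begin{lemma}\label{lem:PL}
Let $\cA,\mathcal B,\mathcal C$ be Borel sets of configurations and let $\varepsilon>0$. Suppose that for all $S\in\cA$ and $T\in\mathcal B$ we have $S',T'\in\mathcal C$ and
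\[
A(S)A(T)B(S)B(T)\le\varepsilon\,A(S')A(T')B(S')B(T').
\]
Then the ensemble \eqref{eq:ens} satisfies $\PP(\cA)\PP(\mathcal B)\le\varepsilon\,\PP(\mathcal C)^2$.
\end{lemma}

\begin{proof}
The inequality is homogeneous, so we may ignore $Z$. Suppose first that $\mu$ is supported on $M$ points. Encode a configuration $S$ by the values of $h_S$ at these points, and give it the weight $A(S)B(S)\prod_{x\in S}\mu(\{x\})$. Let $f_1,f_2,f_3$ be this weight restricted to $\cA,\mathcal B,\mathcal C$ and extended by zero to $\Z^M$, and let $f_4=\varepsilon f_3$. Sorting preserves the product of the $\mu$-masses. The claim therefore follows from \eqref{eq:mid} and the quoted inequality.

In general, write $\mu=w\mu_0$ with $\mu_0$ a probability measure, and replace $\mu_0$ by the empirical measure of $M$ independent samples. As $M\to\infty$, the three integrals converge almost surely, by the law of large numbers for $U$-statistics.
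\end{proof}

\subsection{The random matching}

Let $z_1<\dots<z_{2n}$ be distinct points of $J$. A non-crossing perfect matching $\pi$ of these points is \emph{compatible} with a splitting $(S,T)$ if each of its arcs joins a point of $S$ to a point of $T$. The matrix $(v_i(z_j))$ has nonnegative maximal minors. Hence, by the theory of Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}, in the form of Lam \cite[Theorems 2.1 and 3.1]{Lam}, there are numbers $a_\pi\ge0$ such that
\begin{equation}\label{eq:TL}
A(S)A(T)=\sum_{\pi\text{ compatible with }(S,T)}a_\pi
\end{equation}
for every splitting into two $n$-point sets.

Every arc of a non-crossing matching joins an odd index to an even one, so every $\pi$ is compatible with $(S',T')$. In particular, as noted in \cite{Lam},
\begin{equation}\label{eq:sortineq}
A(S)A(T)\le A(S')A(T').
\end{equation}
By continuity this also holds when $S$ and $T$ intersect, and it holds equally for $B$.

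If $A(S')A(T')>0$, we define a random matching by $\bP(\pi)=a_\pi/(A(S')A(T'))$. Then
\begin{equation}\label{eq:compat}
A(S)A(T)=A(S')A(T')\,\bP\big(\pi\text{ is compatible with }(S,T)\big).
\end{equation}
For an $n$-point set $Q$ with $A(Q)>0$, and sets $X\subset Q$ and $Y\subset J\setminus Q$ of equal size, put
\[
A_Q(X,Y)=\frac{A((Q\setminus X)\cup Y)}{A(Q)} .
\]
Let $X\subset S'$ and $Y\subset T'$ have equal size, and write $X\sim Y$ if $\pi$ matches $X$ onto $Y$. This event is exactly compatibility with the splitting obtained from $(S',T')$ by exchanging $X$ and $Y$. Therefore
\begin{equation}\label{eq:XY}
\bP(X\sim Y)=A_{S'}(X,Y)\,A_{T'}(Y,X).
\end{equation}
Formulas of this type are familiar from the double-dimer model \cite{KW}.

\section{Estimates of the exchange minors}\label{sec:minors}

\begin{lemma}\label{lem:sub}
The function $\ln F_a$ is symmetric and convex on $\R^n$, and $\partial_i\partial_j\ln F_a\le0$ for $i\ne j$.
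\end{lemma}

\begin{proof}
Symmetry and convexity are clear from \eqref{eq:HCIZ}. For the last claim we may assume, by continuity, that the $a_i$ are distinct. The spectra $\lambda^1,\dots,\lambda^n$ of the upper left corners of $U^*\diag(a)U$ are uniformly distributed on the Gelfand--Tsetlin polytope with top row $\lambda^n=a$; see \cite{Bar}. Thus $F_a(x)$ is a constant times the integral over this polytope of
\[
\exp\Big(\sum_{k=1}^nx_k\big(|\lambda^k|-|\lambda^{k-1}|\big)\Big),
\]
where $|\lambda^k|$ is the sum of row $k$ and $|\lambda^0|=0$. The polytope is closed under coordinatewise minimum and maximum, and the integrand is log-linear. So the corresponding probability measure satisfies the FKG inequality \cite{KR}, and
\[
\partial_1\partial_n\ln F_a=-\Cov\big(|\lambda^1|,|\lambda^{n-1}|\big)\le0 .
\]
By symmetry the same holds for every pair of indices.
\end{proof}

For sets $X=\{x_r<\dots<x_1\}$ and $Y=\{y_1<\dots<y_r\}$ with $x_1<y_1$, numbered from the inside outwards, put
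\begin{equation}\label{eq:Theta}
\Theta(X,Y)=\prod_{i<j}\frac{(x_i-x_j)(y_j-y_i)}{(y_i-x_j)(y_j-x_i)} .
\end{equation}

\begin{proposition}\label{prop:minor}
Let $X\subset Q$ and $Y\subset J\setminus Q$ be as above, with $A(Q)>0$. Let $M$ be the $r\times r$ matrix with entries $M_{ij}=A_Q(\{x_i\},\{y_j\})$.
\begin{itemize}
\item[\rm(a)] All minors of $M$ are nonnegative, and $A_Q(X,Y)=\det M\le\prod_iM_{ii}$.
\item[\rm(b)] If $A$ is exponential, then $\det M\le\Theta(X,Y)\prod_iM_{ii}$.
\item[\rm(c)] Let $A$ be exponential or of order $p$, and let $x_1-x_r\le y_1-x_1$. Then
\[
\det M\le e^{-c_1r(r-r_0)}\prod_iM_{ii},
\]
where $c_1,r_0>0$ depend only on $p$.
\end{itemize}
\end{proposition}

The reflection $x\mapsto-x$ preserves our classes of determinants. So the proposition also holds when points are moved to the left, with the same $\Theta$ in (b).

\begin{proof}
(a) Let $\ell_x\in V$, $x\in Q$, be the Lagrange basis, so that $\ell_x(x')=\delta_{xx'}$ on $Q$. By Cramer's rule, $A(Q)\det(\ell_{x_i}(y_j))$ is the value of $A$ at the enumeration of $Q$ with each $x_i$ replaced by $y_i$. Restore the increasing order by moving $y_1$, then $y_2$, and so on. The point $y_i$ passes $h_Q(y_i)-h_Q(x_i)$ other points. The case $r=1$ gives
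\begin{equation}\label{eq:sign}
M_{ij}=(-1)^{h_Q(y_j)-h_Q(x_i)}\ell_{x_i}(y_j),
\end{equation}
and the general case then gives $\det M=A_Q(X,Y)\ge0$. The same argument applies to every square submatrix. We now use Fischer's inequality for totally nonnegative matrices \cite{Pin}: the determinant is at most the product of the principal minors over the blocks of any partition of the indices. This gives $\det M\le\prod_iM_{ii}$.

(b) Since $F_a$ is symmetric, replacing $x_i$ by $y_i$ amounts to increasing one coordinate. By Lemma \ref{lem:sub},
\[
\frac{F_a((Q\setminus X)\cup Y)}{F_a(Q)}\le\prod_{i=1}^r\frac{F_a((Q\setminus\{x_i\})\cup\{y_i\})}{F_a(Q)} .
\]
With $\Delta$ in place of $F_a$, the quotient of the two sides is exactly $\Theta(X,Y)$. This proves (b).

(c) By (a), it suffices to obtain a factor $e^{-c_1r^2}$ for $r\ge r_0$. Under the assumption of (c), each factor in \eqref{eq:Theta} is at most $1/2$. This settles the exponential case.

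Let $A$ have order $p$. The functions in $V+xV$ which vanish on $Q$ form a space of dimension at most $p$, and this space contains all the functions $(x-x_i)\ell_{x_i}(x)$. By \eqref{eq:sign},
\begin{equation}\label{eq:rank}
\operatorname{rank}\big((y_j-x_i)M_{ij}\big)_{i,j}\le p .
\end{equation}
Such a relation forces the singular values to decay; see Beckermann and Townsend \cite{BT}. To use this we must first normalize $M$.

By (a) we may assume that all $M_{ii}>0$. Positive scalings of rows and columns preserve \eqref{eq:rank} and the ratio $\det M/\prod_iM_{ii}$, so let $M_{ii}=1$. Since the $2\times2$ minors are nonnegative, removing inversions one at a time gives $\prod_iM_{i\sigma(i)}\le1$ for every permutation $\sigma$. Thus the product of the entries along any cycle is at most $1$. Let $u_i\ge1$ be the largest product of entries along a path starting at $i$, the empty path included. Then $M_{ij}u_j\le u_i$. After conjugation by $\diag(u_i)$, all entries therefore lie in $[0,1]$, and $\|M\|\le r$.

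Put $x_0=(x_1+x_r)/2$, $D_1=\diag(x_i-x_0)$ and $D_2=\diag(y_j-x_0)$. Then $\|D_1\|\,\|D_2^{-1}\|\le1/3$. By \eqref{eq:rank}, $M-D_1MD_2^{-1}$ has rank at most $p$. By telescoping, $M-D_1^kMD_2^{-k}$ has rank at most $kp$. Hence the $(i+1)$-th singular value of $M$ is at most $r\,3^{-\lfloor i/p\rfloor}$, and
\[
\det M\le r^r\,3^{\,r-r(r-1)/(2p)}\le e^{-r^2/(4p)}
\]
for $r\ge r_0(p)$.
\end{proof}

\section{Long arcs of the random matching}\label{sec:arcs}

\subsection{Arcs between separated intervals}

\begin{proposition}\label{prop:arcs}
Let $A$ be exponential or of order $p$, and let $I,E,\Lambda$ be as in Theorem \ref{th:ineq}. There is $C=C(p)$ such that, if $|S\cap I|\le j$ and $|T\cap E|\ge j+k$ with $k\ge C\Lambda$, then
\[
A(S)A(T)\le e^{-k^2/(C\Lambda)}A(S')A(T').
\]
\end{proposition}

\begin{proof}
The assumptions are stable under small perturbations, so we may take $S$ and $T$ disjoint. By \eqref{eq:sortineq} we may assume $A(S')A(T')>0$.

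A matching compatible with $(S,T)$ has at least $k$ arcs from $E$ to $\R\setminus I$. Such arcs are of four kinds, according to whether they go left or right, and whether their endpoint in $E$ lies in $S'$ or $T'$. The four kinds are treated alike. So let $\mathcal N$ be the number of arcs from $S'\cap E$ to the right of $I$. By \eqref{eq:compat}, it suffices to show that
\begin{equation}\label{eq:tail}
\bP(\mathcal N\ge r)\le e^{-r^2/(C\Lambda)},\qquad r\ge C\Lambda .
\end{equation}

Split $E$ into $K\le2\Lambda$ blocks, on each of which the distance to the right endpoint of $I$ varies by a factor of at most $2$. Let $X\subset S'\cap E$, and let $Y\subset T'$ lie to the right of $I$, with $|X|=|Y|=r$. Let $r_1,\dots,r_K$ be the numbers of points of $X$ in the blocks.

We bound the first factor in \eqref{eq:XY} by Fischer's inequality, and apply Proposition \ref{prop:minor}(c) in each block. We bound the second factor by Proposition \ref{prop:minor}(a). Since $\sum_br_b(r_b-r_0)\ge r(r/K-r_0)$, and since \eqref{eq:XY} also holds for single points, we get
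\[
\bP(X\sim Y)\le e^{-c_1r(r/K-r_0)}\prod_{i=1}^r\bP(x_i\sim y_i).
\]
Summing over $X$ and $Y$ gives
\begin{equation}\label{eq:moment}
\bE\binom{\mathcal N}{r}\le e^{-c_1r(r/K-r_0)}\,\frac{(\bE\mathcal N)^r}{r!},\qquad r\ge1 .
\end{equation}

This inequality also bounds $\bE\mathcal N$. By Jensen's inequality, its left side is at least $\max(\bE\mathcal N-r+1,0)^r/r!$. With $r=\lceil K(r_0+1/c_1)\rceil$ we obtain $\bE\mathcal N-r+1\le e^{-1}\bE\mathcal N$, so $\bE\mathcal N\le CK$. Returning to \eqref{eq:moment} with general $r$, we find
\[
\bP(\mathcal N\ge r)\le\exp\big(-c_1r(r/K-r_0)+CK\big),
\]
which implies \eqref{eq:tail}.
\end{proof}

\subsection{Arcs leaving a half-line}

Let $\varrho$ be the measure $c_0x^\kappa\ud x$ on $(0,1)$, and put $H(x)=\varrho((-\infty,x])$. The Green function of $\mathbb C\setminus[1,\infty)$, evaluated at $x,y<1$, is
\[
\ln\left|\frac{\sqrt{1-x}+\sqrt{1-y}}{\sqrt{1-x}-\sqrt{1-y}}\right|=\int_{\max(x,y)}^1\frac{\mathrm{d}t}{\sqrt{(t-x)(t-y)}} .
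\]
So the number $G$ in \eqref{eq:G} is the Green energy of $\varrho$.

Write $\cE(\tau)=-\iint\ln|x-y|\ud\tau\ud\tau$. Both the Green energy and the energy of a signed measure of total mass zero are invariant under M\"obius maps. The map $x\mapsto x/(1+x)$ sends $[1,\infty]$ to $[\frac12,1]$. Hence the extremal property of balayage \cite[Chapter II]{ST} gives
\begin{equation}\label{eq:bal}
G=\inf_\nu\cE(\varrho-\nu),
\end{equation}
where $\nu$ runs over the positive measures on $[1,\infty]$ with the same mass as $\varrho$. By shrinking and mollifying $\nu$ in $[\frac12,1]$, the infimum may be restricted to continuous densities with compact support in $(1,\infty)$.

\begin{proposition}\label{prop:sharp}
For $\lambda,\varepsilon>0$ there are $\eta,L_0>0$ with the following property. Let $A$ be exponential and $L\ge L_0$. Suppose that on $(-\infty,1)$ we have $|h_T-h_S-2\lambda LH|\le\eta L$ and $h_S+h_T\le L^{3/2}$. Then
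\[
A(S)A(T)\le e^{-(\lambda^2G-\varepsilon)L^2}A(S')A(T').
\]
\end{proposition}

\begin{proof}
A small perturbation changes counting functions by at most $1$, so we may again take $S$ and $T$ disjoint. Put $D=h_T-h_S$.

Let $\pi$ be compatible with $(S,T)$, and let $\xi_1<\dots<\xi_q$ be the left endpoints of its arcs from $(-\infty,1)$ to $[1,\infty)$. These points cut $(-\infty,1)$ into intervals, and the remaining points of each interval are matched among themselves. Hence $0,D(\xi_1),\dots,D(\xi_q)$ is a walk with steps $\pm1$ which ends at $D(1-)$.

For each odd integer $l$ with $\eta L<l\le D(1-)$, choose a point $\xi_i$ with $D(\xi_i)=l$, and let $X$ be the set of chosen points. Since $l$ is odd, $\xi_i$ has odd rank in $S\cup T$, so $X\subset S'$. Since $|l-2\lambda LH(\xi_i)|\le\eta L$, we also have
\begin{equation}\label{eq:X}
X\subset(0,1),\qquad|h_X-\lambda LH|\le2\eta L+2 .
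\end{equation}

Thus every compatible matching has $X\sim Y$ for some $X\subset S'$ satisfying \eqref{eq:X} and some $Y\subset T'\cap[1,\infty)$. Applying Proposition \ref{prop:minor}(b) to both factors in \eqref{eq:XY} gives
\[
\bP(X\sim Y)\le\Theta(X,Y)^2\prod_i\bP(x_i\sim y_i).
\]
For fixed $X$, the sum of the last product over $Y$ is at most $1$. There are $e^{o(L^2)}$ choices of $X$. By \eqref{eq:compat}, it remains to show that
\begin{equation}\label{eq:energy}
\liminf\big(-L^{-2}\ln\Theta(X,Y)^2\big)\ge\lambda^2G
\end{equation}
along every sequence with $L\to\infty$ and $\eta\to0$.

The quantity $\Theta$ is a product of cross-ratios, so we may apply $x\mapsto x/(1+x)$ to all points and measures. Fix $\delta>0$ and replace each distance $t$ in \eqref{eq:Theta} by $\sqrt{t^2+\delta^2}$. This increases $\Theta$, because $x_i-x_j\le y_i-x_j$ and $y_j-y_i\le y_j-x_i$. Let $\cE_\delta$ be the energy with kernel $-\ln\sqrt{t^2+\delta^2}$, and put $\tau=\sum_i(\delta_{x_i}-\delta_{y_i})$. All points now lie in $[0,1]$, so
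\[
-\ln\Theta(X,Y)^2\ge\cE_\delta(\tau)-C_\delta L .
\]
By \eqref{eq:X}, every subsequence has a further subsequence along which $\tau/L\to\lambda(\varrho-\nu)$ weakly, with $\nu$ as in \eqref{eq:bal}. Along it, the lower limit in \eqref{eq:energy} is at least $\lambda^2\cE_\delta(\varrho-\nu)$. Since $\varrho$ has a bounded potential on $[0,1]$, this tends to $\lambda^2\cE(\varrho-\nu)\in[\lambda^2G,\infty]$ as $\delta\to0$.
\end{proof}

\section{Changes of variables}\label{sec:transport}

To create a gap we push the particles out of it. The first order effect of this on the many-body factor is unknown. We cancel it against a second displacement in the opposite direction, a device used by Pfister \cite{Pf} for the Mermin--Wagner theorem.

Let $P(x)$ be the Lebesgue density of a Brownian or squared Bessel ensemble. Let $O\subset J$ be open, and let $\Phi,\Psi:O\to J$ be strictly increasing and locally Lipschitz. They act on configurations in $O$ point by point. Put
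\[
W_\Phi(x)=\frac{P(\Phi(x))}{P(x)}\prod_{i=1}^n\Phi'(x_i).
\]

\begin{lemma}\label{lem:transport}
Let $t>0$. Suppose that, with probability at least $1/2$, all particles lie in $O$ and $\ln W_\Phi+t^{-1}\ln W_\Psi\ge-\mathcal H$. Then
\[
\PP\big(\text{all particles lie in }\Phi(O)\big)\ge4^{-1-1/t}e^{-\mathcal H}.
\]
\end{lemma}

\begin{proof}
Call the given event $\Omega$. A change of variables gives $\EE(W_\Psi;\Omega)\le1$, so $W_\Psi\le4$ on a part of $\Omega$ of probability at least $1/4$. There $W_\Phi\ge4^{-1/t}e^{-\mathcal H}$. Finally, $\EE(W_\Phi;\Omega)=\PP(\Phi(\Omega))$.
\end{proof}

We write $[\varphi](x,y)=(\varphi(x)-\varphi(y))/(x-y)$, with $[\varphi](x,x)=\varphi'(x)$.

\subsection{Brownian ensembles}

Here $P=\Delta^2Fe^{-\omega\sum x_i^2}$, where $\ln F$ is convex by Lemma \ref{lem:sub}. Take $\Phi(x)=x+\varphi(x)$ and $\Psi(x)=x-t\varphi(x)$ with $0<t\le1$. By convexity, $F$ makes a nonnegative contribution to $\ln W_\Phi+t^{-1}\ln W_\Psi$. The other factors are explicit, and we obtain
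\begin{equation}\label{eq:Brown}
\ln W_\Phi+\frac1t\ln W_\Psi\ge-\sum_{i,j=1}^nq_t\big([\varphi](x_i,x_j)\big)-2\omega\sum_{i=1}^n\varphi(x_i)^2,
\end{equation}
where $q_t(u)=-\ln(1+u)-t^{-1}\ln(1-tu)$. From $\ln(1+v)\ge v-v^2$ for $v\ge-\frac12$, it follows that
\begin{equation}\label{eq:q}
0\le q_t(u)\le2\min(u^2,|u|),\qquad-\tfrac12\le u\le\tfrac1{2t}.
\end{equation}

\subsection{Squared Bessel ensembles}

Here $P=\Delta^2F\prod_ix_i^\alpha e^{-\omega x_i}$. By the Cauchy--Binet formula, $A/\Delta$ is a combination of products of Schur polynomials $s_\lambda(a)s_\lambda(x)$ with positive coefficients, and so is $B/\Delta$. Thus $F$ is a power series with nonnegative coefficients.

On $O=(0,\infty)$ take $\Phi(x)=\max(x,s+x/2)$ and $\Psi(x)=x^2/\Phi(x)$. The Cauchy--Schwarz inequality gives $F(\Phi(x))F(\Psi(x))\ge F(x)^2$, and the factors $x_i^\alpha$ cancel in $W_\Phi W_\Psi$.

Both maps fix $[2s,\infty)$. Moreover $\Psi(x)\le x\le\Phi(x)\le x+s$, the slope of $\Phi$ is at least $\frac12$, and $\Psi(x)/x$ is nondecreasing. The last property gives $[\Psi](x,y)\ge\Psi(y)/y$ for $x\le y$. Hence, for $x\le y$ and $x<2s$,
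\[
[\Phi](x,y)\,[\Psi](x,y)\ge
\begin{cases}
y/(8s),&y\le4s,\\
1-2s/y\ge e^{-4s/y},&y>4s.
\end{cases}
\]
It follows that
\begin{equation}\label{eq:Bessel}
\ln W_\Phi+\ln W_\Psi\ge-C\,N(2s)\Big(\sum_{x_i\le4s}\ln\frac{8s}{x_i}+s\omega+s\sum_{x_i>4s}\frac1{x_i}\Big).
\end{equation}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:ineq}}

For a finite ensemble, apply Lemma \ref{lem:PL} with $\cA=\{N(I)\le j\}$, $\mathcal B=\{N(E)\ge j+k\}$ and $\mathcal C$ the whole space. Its hypothesis follows from Proposition \ref{prop:arcs} for $A$ and from \eqref{eq:sortineq} for $B$. Both events are open in the vague topology, so \eqref{eq:ineq} passes to limits. \qed

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection*{The upper bound}

Take $I=[-s,s]$ and $E=(-s/2,s/2)$, so that $\Lambda$ is an absolute constant. We have $\EE N(E)\ge\EE N(s/4)\ge cs^{\kappa+1}$. By Markov's inequality, $\PP(N(I)\le j)\ge\frac12$ for $j=2\EE N(s)$. Theorem \ref{th:ineq} with this $j$ gives $\EE N(E)^2\le Cs^{2\kappa+2}$. By the Paley--Zygmund inequality,
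\[
\PP\big(N(E)\ge\tfrac12\EE N(E)\big)\ge c .
\]
Part (a) now follows from Theorem \ref{th:ineq} with $j=0$ and $k=\frac12\EE N(E)$.

\subsubsection*{The lower bound}

The event that $(-s,s)$ is empty is closed. So $\PP(N(s/2)=0)\ge\limsup_n\PP_n(N(s)=0)$, and it suffices to bound the right side from below.

We say that a quantity is \emph{typically} $\Boh(g(s))$ if there is $C$ such that, for each large $s$ and all $n\ge n_0(s)$, it is at most $Cg(s)$ with $\PP_n$-probability at least $9/10$. By weak convergence, \eqref{eq:T} and Markov's inequality,
\begin{equation}\label{eq:typ}
N(2s)\quad\text{and}\quad s^d\Big(\omega_n+\sum_{|x_i|>4s}|x_i|^{-d}\Big)\quad\text{are typically }\Boh(s^{\kappa+1}).
\end{equation}
Since the limit has no particle at $0$, we may fix $\varepsilon\in(0,1)$ such that $\PP_n(N(\varepsilon)=0)\ge9/10$ for large $n$.

In the squared Bessel case, a dyadic decomposition shows that $\sum_{\varepsilon\le x_i\le4s}\ln(8s/x_i)$ has mean $\Boh(s^{\kappa+1})$ in the limit process. So it is typically of this order. By \eqref{eq:Bessel} and \eqref{eq:typ}, Lemma \ref{lem:transport} applies with $t=1$ and $\mathcal H=Cs^{2\kappa+2}$. Since $\Phi(O)=(s,\infty)$, this is the desired bound.

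In the Brownian case, take
\[
O=\{|x|>\varepsilon\},\qquad\varphi(x)=\operatorname{sgn}(x)\max(s-|x|/2,\,0),\qquad t=\frac{\varepsilon}{2s}.
\]
On $O\times O$ we have $-\frac12\le[\varphi]\le\frac1{2t}$. So $\Phi$ and $\Psi$ are strictly increasing, and \eqref{eq:q} applies. Also $\Phi(O)$ is disjoint from $[-s,s]$.

If $|x|,|y|\le4s$, then $|[\varphi](x,y)|\le2s/\sqrt{|xy|}$. If $|y|>4s$, then $|[\varphi](x,y)|\le2s/|y|$, and it vanishes unless $|x|<2s$. The right side of \eqref{eq:Brown} is therefore at least
\[
-Cs\Big(\sum_{\varepsilon\le|x_i|\le4s}|x_i|^{-1/2}\Big)^2-CN(2s)\,s^2\Big(\omega_n+\sum_{|x_i|>4s}x_i^{-2}\Big).
\]
As $\kappa>-\frac12$, a dyadic decomposition shows that the first sum is typically $\Boh(s^{\kappa+1/2})$. Together with \eqref{eq:typ}, this lets us apply Lemma \ref{lem:transport} with $\mathcal H=Cs^{2\kappa+2}$. The factor $4^{-1/t}=e^{-\Boh(s)}$ is negligible, because $2\kappa+2>1$. \qed

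\subsection{Proof of Theorem \ref{th:sharp}}

\subsubsection*{The upper bound}

A single use of Lemma \ref{lem:PL} would lose a factor of $2$ in the exponent, so we empty the gap in $m$ steps, where $m\ge2$ is a power of $2$. Fix $\varepsilon>0$ and take $\eta$ from Proposition \ref{prop:sharp} with $\lambda=1/m$. Put $g=\lfloor LH/m\rfloor$ and
\[
\cA_j=\big\{S:\ |h_S-(m-j)g|\le\lfloor\eta L/3\rfloor\text{ on }(-\infty,1)\big\},\qquad0\le j\le m .
\]
The gap event $\{x_1\ge1\}$ is contained in $\cA_m$. By monotonicity, the assumed law of large numbers is uniform on $(-\infty,1)$, so $\PP(\cA_0)\to1$.

The bounds defining $\cA_j$ are integers. Hence \eqref{eq:mid} shows that $S\in\cA_{j+i}$ and $T\in\cA_{j-i}$ imply $S',T'\in\cA_j$. We may assume $\PP(\cA_m)>0$. Then Lemma \ref{lem:PL}, \eqref{eq:sortineq} and repeated bisection show that all the numbers $u_j=\ln\PP(\cA_j)$ are finite.

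For $i=1$ and large $L$, Proposition \ref{prop:sharp} applies to both $A$ and $B$. Lemma \ref{lem:PL} then gives
\[
u_{j+1}-2u_j+u_{j-1}\le-2\big(G/m^2-\varepsilon\big)L^2,\qquad1\le j\le m-1 .
\]
We sum twice, using $u_0\to0$ and $u_1\le0$, and obtain
\[
\limsup L^{-2}u_m\le-m(m-1)\big(G/m^2-\varepsilon\big).
\]
Letting $\varepsilon\to0$ and then $m\to\infty$ proves (a).

\subsubsection*{The lower bound}

Let $\rho$ also denote the measure $c_0\sqrt x\ud x$ on $(0,\infty)$. Consider a Lipschitz function $\varphi$ on $[-1,\infty)$ which vanishes for large $x$, and which satisfies $\varphi(-1)=2$ and $-1+\delta\le\varphi'\le0$ for some $\delta>0$. Then $x+\varphi(x)$ maps $O=(-1,\infty)$ onto $(1,\infty)$.

For fixed $t$, the function $q_t([\varphi])$ is bounded and continuous off the diagonal. It vanishes when both variables are large, and it is $\Boh(y^{-2})$ when one variable $y$ is large. By the law of large numbers and \eqref{eq:T2}, the right side of \eqref{eq:Brown}, divided by $L^2$, converges in probability to $-\iint q_t([\varphi])\ud\rho\ud\rho$. We apply Lemma \ref{lem:transport} and then let $t\to0$. By dominated convergence,
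\begin{equation}\label{eq:cost}
\liminf L^{-2}\ln\PP(x_1\ge1)\ge-\mathcal J(\varphi),\qquad\mathcal J(\varphi)=\iint\big([\varphi]-\ln(1+[\varphi])\big)\ud\rho\ud\rho .
\end{equation}
This remains true for $\delta=0$. Indeed, $\mathcal J$ is convex, and we can apply \eqref{eq:cost} to convex combinations of $\varphi$ with $\max(3-x,0)/2$.

Take $\nu$ as in \eqref{eq:bal}, with a continuous density of compact support in $(1,\infty)$, and put $\tau=\nu-\varrho$. Let $\Phi:[0,\infty)\to[1,\infty)$ be the increasing map which pushes $\rho$ to $\rho+\tau$, and set $\Phi=1$ on $[-1,0]$. Then $\Phi(x)\ge x$, with equality for large $x$. Since the density of $\rho$ is increasing, $0\le\Phi'\le1$. So \eqref{eq:cost} holds for $\varphi(x)=\Phi(x)-x$.

To compute $\mathcal J(\varphi)$, restrict the integral to $[0,R]^2$ with $R$ large, and put $U(x)=\int_0^R\ln|x-y|\ud\rho(y)$. Then
\[
\iint[\varphi]\ud\rho\ud\rho=2\int\varphi\,U'\ud\rho,\qquad\iint\ln(1+[\varphi])\ud\rho\ud\rho=2\int(U\circ\Phi-U)\ud\rho-\cE(\tau).
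\]
For $0<x<R$ we have
\[
U'(x)=c_0\Big(-2\sqrt R+\sqrt x\,\ln\frac{\sqrt R+\sqrt x}{\sqrt R-\sqrt x}\Big).
\]
So $U''=\Boh(R^{-1/2})$ on bounded subsets of $(0,\infty)$, and $\int(U\circ\Phi-U-\varphi\,U')\ud\rho\to0$ as $R\to\infty$. Hence $\mathcal J(\varphi)=\cE(\tau)$. Taking the infimum over $\nu$ and using (a) proves (b). \qed

\subsection{Proof of Corollary \ref{cor}}

Let $s$ be large, put $\delta=(2s)^{-K}$, and let $M(r)$ be a median of $N(r)$. For $|r-s|\le2\delta$, apply Theorem \ref{th:ineq} with $I=[-r-\delta,r+\delta]$ and $E=(-r-\delta/2,r+\delta/2)$, so that $\Lambda=\Boh(\ln s)$. For $k\ge C\ln s$ we get
\[
\PP\big(N(r)\ge M(r+\delta)+k\big)+\PP\big(N(r+\delta)\le M(r)-k\big)\le4e^{-k^2/(C\ln s)}.
\]
Integrating in $k$ gives $m(r)\le M(r+\delta)+C\ln s$ and $M(r)\le m(r+\delta)+C\ln s$. Since $m(s+2\delta)-m(s-2\delta)\le4$, it follows that $M(s\pm\delta)=m(s)+\Boh(\ln s)$. The last display, with $r=s$ and $r=s-\delta$, now yields
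\[
\PP\big(|N(s)-m(s)|\ge k\big)\le8e^{-k^2/(C\ln s)},\qquad k\ge C\ln s .
\]
Define $s_{i+1}=s_i+s_i^{-K}$, so that $s_i\ge c\,i^{1/(K+1)}$. The Borel--Cantelli lemma, with $k$ a large multiple of $\ln s_i$, gives the claim along this sequence. It extends to all $s$, because $N$ and $m$ are monotone and $m(s_{i+1})-m(s_i)\le1$. \qed

\appendix
\section{The hard edge tacnode scaling}\label{app}

In \cite{Del13,LYZ}, $n$ squared Bessel paths run from $a$ to $b$, where $ab=1/4$, during a total time $T/(2n)$. They are observed after a fraction $t$ of this time, where
\[
T=1+\Boh(n^{-2/3}),\qquad t=\frac{\sqrt a}{\sqrt a+\sqrt b}+\Boh(n^{-1/3}).
\]
Positions are then multiplied by a constant times $n^{4/3}$. These ensembles have order $2$.

\begin{proposition}
For every $\alpha>-1$, these ensembles satisfy \eqref{eq:T} with $\kappa=-1/4$ and $d=1$.
\end{proposition}

\begin{proof}
We have $\omega_n=\Boh(n^{-1/3})$. So it suffices to show that $\EE_nN(s)\le Cs^{3/4}$ for $s\ge1$, uniformly in $n$.

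An arc compatible with $(S,T)$ joins an upward and a downward step of $h_T-h_S$ between the same two levels. It therefore stays compatible when $h_T-h_S$ is replaced by its absolute value. By \eqref{eq:TL}, $A(x)A(y)\le A(x\wedge y)A(x\vee y)$, and likewise for $B$. So the FKG and Holley inequalities \cite{KR} apply.

In particular, $(x_2,\dots,x_n)$ stochastically dominates the law obtained by setting $x_1=0$ in $A$ and $B$. Now $A=\det(x_j^kf_{\alpha+k}(a'x_j))$, with $0\le k<n$ and with $a'$ independent of $\alpha$. At $x_1=0$ it reduces to a constant times $x_2\cdots x_n$ times the determinant for $n-1$ paths with parameter $\alpha+1$. The same holds for $B$. The resulting law is the ensemble with parameters $(n-1,\alpha+1)$ and unchanged time scale, weighted by the increasing function $x_2\cdots x_n$. Hence it dominates that ensemble. Doing this twice, we may replace $(n,\alpha)$ by $(n-2,\alpha')$, where $\alpha'=\alpha+2$, at the price of adding $2$ to $N(s)$.

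Take square roots of the unscaled positions. A Bessel bridge of index $\alpha'>\frac12$ is a Brownian bridge $u$ weighted by
\[
\mathbf 1_{\{u>0\}}\exp\Big(-\frac{4\alpha'^2-1}{8}\int u^{-2}\Big),
\]
which is an increasing functional. By the FKG inequality for non-intersecting Brownian bridges, our paths dominate $n-2$ such bridges from $\sqrt a$ to $\sqrt b$. (The comparison is made first for distinct endpoints, and passes to the confluent limit.)

At the observation time these bridges form a shifted Gaussian unitary ensemble, whose semicircle has left endpoint
\[
(1-t)\sqrt a+t\sqrt b-\sqrt{2t(1-t)T(1-2/n)}=\big(\sqrt{1-t}\,a^{1/4}-\sqrt t\,b^{1/4}\big)^2+\Boh(n^{-2/3})=\Boh(n^{-2/3}).
\]
The expected counting function of that ensemble differs from the semicircle prediction by $\Boh(1)$, uniformly \cite{GT}. So the expected number of its points below $C\sqrt s\,n^{-2/3}$ is $\Boh(s^{3/4})$, as required.
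\end{proof}

\end{document}
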